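\documentclass[12pt,fleqn]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{PROP}[THEO]{Proposition}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{QUES}[THEO]{Question}
\newtheorem*{THEO*}{Theorem}
\newtheorem*{DEFI*}{Definition}

\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\1{\mathbf{1}}
\def\w{\omega}
\def\St{\mathrm{St}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}

\title[Property (C) and long James quotients]{Property (C) of Corson and long James quotients of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

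\begin{document}

\begin{abstract}
Mart\'inez-Cervantes and Poveda showed that, under the Proper Forcing Axiom ($\mathrm{PFA}$), the Banach spaces with property $(\CC)$ of Corson are those with weak*-sequential dual ball. In this article we determine the obstructions to these properties. Under $\mathrm{PFA}$, a Banach space of density $\w_1$ either has weak*-angelic dual or has a quotient isomorphic to a long James space. For a Banach space $X$ of arbitrary density, $\mathrm{PFA}$ makes the following conditions equivalent:
\begin{enumerate}
\item $X$ has property $(\CC)$;
\item every weak*-sequentially closed linear subspace of $X^*$ is weak*-closed;
\item every quotient of $X$ is weakly realcompact;
\item every quotient of $X$ has the Pettis integral property;
\item no quotient of $X$ contains a long James space.
\end{enumerate}
We also construct from club guessing a space which satisfies (2)--(5) and fails (1). Hence the equivalence does not follow from $\mathrm{ZFC}$, nor from $\mathrm{MA}+\neg\mathrm{CH}$.
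\end{abstract}

\maketitle

\section{Introduction}

\emph{Property $(\CC)$ of Corson} \cite{Corson} is the Lindel\"of property for convex sets: a Banach space has it when every family of closed convex subsets with the countable intersection property has a common point. Pol \cite{Pol} characterized it as the convex form of countable tightness of the dual ball. In particular, $X$ has property $(\CC)$ whenever $(B_{X^*},w^*)$ is countably tight. Frankiewicz, Plebanek and Ryll-Nardzewski \cite{FPR} proved the converse for spaces of continuous functions under $\mathrm{MA}+\neg\mathrm{CH}$. For general spaces the following is known.

\begin{THEO*}[Mart\'inez-Cervantes and Poveda \cite{MCP}]
Assume $\mathrm{PFA}$. If $X$ has property $(\CC)$, then $(B_{X^*},w^*)$ is countably tight, and even sequential.
\end{THEO*}

The last assertion comes from Balogh's theorem \cite{Balogh} that, under PFA, compact Hausdorff spaces of countable tightness are sequential. So under PFA convex sets detect the topological behaviour of the dual ball. This leaves two natural problems. Do linear subspaces already detect it? And what is the linear structure of a space in which it fails? We answer both.

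Let us first recall the properties involved. All Banach spaces are real. We say that $X$ has
\begin{itemize}
\item \emph{weak*-angelic dual} if $(B_{X^*},w^*)$ is Fr\'echet-Urysohn;
\item \emph{property $\EE'$} if all weak*-sequentially closed convex subsets of $B_{X^*}$ are weak*-closed \cite{MC};
\item \emph{property $\DD'$} if all weak*-sequentially closed linear subspaces of $X^*$ are weak*-closed \cite{Plichko};
\item \emph{property $\DD$} of Gulisashvili if every total subset of $X^*$ generates the same $\sigma$-algebra on $X$ as $X^*$ does (see \cite{Plichko,AMCR,Rodriguez});
\item the \emph{Mazur property} if every weak*-sequentially continuous element of $X^{**}$ lies in $X$;
\item the \emph{Pettis integral property} (PIP) if every bounded scalarly measurable function from a probability space into $X$ is Pettis integrable \cite{Edgar}.
\end{itemize}
By a theorem of Corson \cite{Corson} (see also \cite{Edgar}), $X$ is \emph{weakly realcompact} exactly when every element of $X^{**}$ which is weak*-continuous on all weak*-separable subspaces of $X^*$ lies in $X$. Corson showed that property $(\CC)$ implies weak realcompactness, and it also implies the PIP \cite{Talagrand}. The remaining implications that concern us are these:
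$$
\begin{array}{ccccccc}
\text{sequential dual ball}&\Rightarrow&\EE'&\Rightarrow&\DD'&\Rightarrow&\DD\\
\Downarrow&&\Downarrow&&\Downarrow&&\\
\text{countably tight dual ball}&\Rightarrow&(\CC)&&\text{Mazur}&\Rightarrow&\text{PIP}\\
&&&&\Downarrow&&\\
&&&&\text{weakly realcompact}&&
\end{array}
$$

The classical spaces failing all these properties are $C_0[0,\w_1)$ and Edgar's long James space \cite{EdgarJames}. They belong to one family. Write $\St$ for the space of \emph{step functions} on $\w_1$, that is, the linear span of the indicators $\1_{[0,\beta]}$ with $\beta<\w_1$.

\begin{DEFI*}
A \emph{long James space} is the completion of $\St$ under a norm such that:
\begin{enumerate}
\item[(J1)] $\|\sum_{i=1}^n c_i\1_{[0,\beta_i]}\|$ does not depend on the choice of $\beta_1<\dots<\beta_n$;
\item[(J2)] there is $K>0$ with $\|u\|_\infty\leq K\|u\|$ for every $u\in\St$;
\item[(J3)] $(\1_{[0,\beta]})_{\beta<\w_1}$ is not equivalent to the unit vector basis of $\ell_1(\w_1)$.
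\end{enumerate}
\end{DEFI*}

The supremum norm gives $C_0[0,\w_1)$, and the $p$-variation norms for $1<p<\infty$ give further examples. The countable counterparts of these norms were studied by Brunel and Sucheston \cite{BS} and by Bellenot, Haydon and Odell \cite{BHO}. Our main result says that under PFA these spaces are the only source of uncountable tightness in dual balls.

\begin{THEO}[PFA]\label{TheoremA}
If $(B_{X^*},w^*)$ is not countably tight, then some quotient of $X$ contains an isomorphic copy of a long James space. If moreover $X$ has density $\w_1$, then some quotient of $X$ is isomorphic to a long James space.
\end{THEO}

This may be read as an uncountable version of James' characterization of reflexivity \cite{James}, with the countable intersection property in place of the finite one. It yields the following extension of the theorem of Mart\'inez-Cervantes and Poveda, which contains converses to the results of Corson and Talagrand quoted above.

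\begin{THEO}[PFA]\label{TheoremB}
For every Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has property $(\CC)$;
\item $(B_{X^*},w^*)$ is sequential;
\item $X$ has property $\DD'$;
\item every family of closed affine hyperplanes of $X$ with the countable intersection property has a common point;
\item every quotient of $X$ has property $\DD$;
\item every quotient of $X$ has the Mazur property;
\item every quotient of $X$ has the Pettis integral property;
\item every quotient of $X$ is weakly realcompact;
\item no quotient of $X$ contains an isomorphic copy of a long James space.
\end{enumerate}
\end{THEO}

\begin{CORO}[PFA]\label{CoroDichotomy}
A Banach space of density $\w_1$ satisfies exactly one of the following: it has weak*-angelic dual, or it has a quotient isomorphic to a long James space.
\end{CORO}

The passage from convex sets to linear subspaces cannot be made in ZFC. By \emph{club guessing} we mean the existence of cofinal sets $L_\delta\sub\delta$ of order type $\w$, one for each limit ordinal $\delta<\w_1$, such that every club of $\w_1$ contains some $L_\delta$.

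\begin{THEO}\label{TheoremC}
Assume club guessing. Then there is a Banach space of density $\w_1$ which has property $\DD'$ and fails property $(\CC)$. It satisfies conditions (3)--(9) of Theorem~\ref{TheoremB}.
\end{THEO}

Club guessing follows from $\Diamond$. It is preserved by ccc forcing, since every club of a ccc extension contains a club of the ground model. So it is consistent with CH and with $\mathrm{MA}+\neg\mathrm{CH}$. In particular, the implications $\DD'\Rightarrow(\CC)$ and $\DD'\Rightarrow\EE'$ are independent of ZFC, provided PFA is consistent.

The proof of Theorem~\ref{TheoremA} uses Todorcevic's method of models as side conditions \cite{TodPFA}. The idea of attaching to each model a point determined by a filter of closed sets comes from the work on the Moore-Mr\'owka problem and on perfect preimages of $\w_1$ (see \cite{Balogh,Eisworth}). Forcing errors to be summable in order to produce quotients goes back to Todorcevic \cite{TodQuot}, who obtained quotients with long Schauder bases. The new points here are that a maximal filter determines a canonical norm on $\St$, and that errors measured in total variation can be controlled by a proper forcing and then removed. This identifies the norm of the quotient.

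\section{Long James spaces and property $\DD'$}\label{SectionZFC}

This section contains the part of Theorem~\ref{TheoremB} which holds in ZFC. Numbers in parentheses refer to the conditions of that theorem. We often use the Banach-Dieudonn\'e theorem: a linear subspace $F\sub X^*$ is weak*-closed as soon as $F\cap B_{X^*}$ is. The first lemma is essentially known (see \cite{Edgar,Plichko,MC}).

\begin{LEMM}\label{LemmaEasy}
Condition (2) implies (1) and (3). Condition (1) implies (4). Condition (3) implies each of (4)--(8).
\end{LEMM}
\begin{proof}
Sequential spaces are countably tight, so (2) gives (1) by Pol's theorem. It gives (3) by the Banach-Dieudonn\'e theorem. Clearly (1) implies (4).

Assume (3), and let the equations $f_i(x)=c_i$ ($i\in I$, $f_i\in X^*$) be such that each countable $A\sub I$ has a common solution $x_A$. Let $E_A$ be the weak*-closed span of $\{f_i\mid i\in A\}$ and let $E=\bigcup_AE_A$. Any two solutions for $A$ agree on $E_A$, so the formula $\varphi(f)=f(x_A)$ for $f\in E_A$ defines a linear functional on $E$. Both $E$ and $\ker\varphi$ are weak*-sequentially closed, hence weak*-closed. Thus $\varphi$ is the evaluation at some $x\in X$, and $x$ solves all the equations. This proves (4).

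Property $\DD'$ passes to quotients, because $(X/Y)^*=Y^\perp$. So it remains to check that it implies the four properties named in (5)--(8). The functionals which are measurable for the $\sigma$-algebra generated by a total set form a weak*-dense, weak*-sequentially closed subspace. This gives $\DD$. Applying $\DD'$ to kernels gives the Mazur property. The latter implies weak realcompactness by Corson's criterion. It also implies the PIP, since for a bounded scalarly measurable $h$ the functionals $x^*\mapsto\int_Ax^*\circ h\,d\mu$ are weak*-sequentially continuous by dominated convergence.
\end{proof}

\begin{LEMM}\label{LemmaCauchy}
Suppose that a Banach space $Z$ contains an isomorphic copy of a long James space $J$. Then there are a bounded family $(s_\beta)_{\beta<\w_1}$ in $Z$ and $\varphi\in Z^{**}\setminus Z$ such that, for each $z^*\in Z^*$, we have $z^*(s_\beta)=\varphi(z^*)$ for all sufficiently large $\beta$.
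\end{LEMM}
\begin{proof}
Let $s_\beta=\1_{[0,\beta]}$. These vectors have equal norms in $J$ by (J1). Suppose that $f\in J^*$ and that $f(s_\beta)$ is not eventually constant. As $\w_1$ has uncountable cofinality, there are $a<b$ such that both $\{\beta\mid f(s_\beta)\leq a\}$ and $\{\beta\mid f(s_\beta)\geq b\}$ are unbounded. Given scalars $c_1,\dots,c_n$, choose $\beta_1<\dots<\beta_n$ with $f(s_{\beta_i})\geq b$ if $c_i\geq0$ and $f(s_{\beta_i})\leq a$ if $c_i<0$. Choose $\beta'_1<\dots<\beta'_n$ in the opposite way. By (J1),
$$(b-a)\sum_i|c_i|\leq f\Bigl(\sum_ic_is_{\beta_i}\Bigr)-f\Bigl(\sum_ic_is_{\beta'_i}\Bigr)\leq2\|f\|\,\Bigl\|\sum_ic_is_{\beta_i}\Bigr\|,$$
and the last norm does not depend on the ordinals. This contradicts (J3).

So we may define $\varphi(z^*)$ as the eventual value of $z^*(s_\beta)$. If $\varphi$ were a vector $z\in Z$, it would be the weak limit of $(s_\beta)$ and would lie in $J$. By (J2), the evaluations at the points $\alpha<\w_1$ extend to functionals $e_\alpha\in J^*$, and we would have $e_\alpha(z)=1$ for every $\alpha$. But $z$ is the norm limit of a sequence of step functions, so $e_\alpha(z)=0$ for large $\alpha$.
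\end{proof}

\begin{LEMM}\label{LemmaObstruction}
Each of the conditions (4)--(8) implies (9).
\end{LEMM}
\begin{proof}
Let $Z$ be a quotient of $X$ containing a long James space, and take $(s_\beta)$ and $\varphi$ from Lemma~\ref{LemmaCauchy}. On each weak*-separable subspace of $Z^*$ the vectors $s_\beta$ eventually agree with each other, and hence with $\varphi$. Therefore $Z$ is not weakly realcompact and fails the Mazur property.

The hyperplanes $\{z\mid z^*(z)=\varphi(z^*)\}$, for $z^*\neq0$, have the countable intersection property and no common point. The same is true of their preimages in $X$.

Give $\w_1$ the countable-cocountable $\sigma$-algebra and the probability which vanishes on countable sets. The function $\beta\mapsto s_\beta$ is bounded and scalarly measurable, and its Dunford integral is $\varphi\notin Z$. So $Z$ fails the PIP.

Finally, $\ker\varphi$ is total because $\varphi\notin Z$. If $z^*$ is measurable for the $\sigma$-algebra generated by $\ker\varphi$, then it is measurable for the one generated by a countable $A\sub\ker\varphi$. For large $\beta$ the set $A$ does not separate $s_\beta$ from $0$, so $z^*(s_\beta)=0$. Thus $z^*\in\ker\varphi$. Since $\varphi\neq0$, the space $Z$ fails $\DD$.
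\end{proof}

\section{From uncountable tightness to long James quotients}\label{SectionPFA}

In this section we prove Theorem~\ref{TheoremA}. Fix a Banach space $X$ whose dual ball is not countably tight. Closures and neighborhoods in $X^*$ and its finite powers refer to the weak*-topology.

Call a set \emph{$\w$-closed} if it contains the closure of each of its countable subsets. For any set $D$, the union $[D]_\w$ of the closures of its countable subsets is $\w$-closed. By assumption there are $A\sub B_{X^*}$ and $x^*\in\overline{A}\setminus[A]_\w$. Put $S=[A]_\w-x^*$. Then $S\sub2B_{X^*}$ is $\w$-closed and $0\in\overline{S}\setminus S$.

The sets $\{g\in S\mid|g(x)|\leq1\}$, for $x\in X$, have the finite intersection property. Extend them to a family $\FF$ of $\w$-closed subsets of $S$ which is maximal with that property. Then $\FF$ is closed under finite intersections and satisfies the following.
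\begin{enumerate}
\item[(F1)] Every $\w$-closed subset of $S$ belongs to $\FF$ or misses a member of $\FF$.
\item[(F2)] $\FF$ is closed under countable intersections.
\item[(F3)] $\{g\in S\mid g(x)=0\}\in\FF$ for every $x\in X$.
\end{enumerate}
Indeed, (F1) is maximality. For (F2), let $F,F_1,F_2,\ldots\in\FF$ and pick $g_n\in F\cap F_1\cap\dots\cap F_n$. Any cluster point of $(g_n)$ lies in $F\cap\bigcap_nF_n$. So $\bigcap_nF_n$ meets every member of $\FF$, and (F1) applies. Property (F3) follows from (F2).

Fix a sufficiently large regular cardinal $\theta$. A \emph{model} is a countable elementary submodel $N$ of $H(\theta)$ with $X,S,\FF\in N$. We write $\delta_N=N\cap\w_1$ and
$$\Tr(N)=\bigcap\{\overline{F\cap N}\mid F\in\FF\cap N\}.$$
This set is nonempty by compactness. Its elements belong to every $F\in\FF\cap N$, since $F$ is $\w$-closed. In particular they are nonzero, and they vanish on $X\cap N$ by (F3).

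\begin{DEFI}
A \emph{chain} is a finite sequence $(N_1,f_1),\dots,(N_n,f_n)$ such that each $N_i$ is a model, $f_i\in\Tr(N_i)$, and $N_i,f_i\in N_{i+1}$ for $i<n$.
\end{DEFI}

There are chains of every length, and subsequences of chains are chains. The functionals of a chain are linearly independent: for $k<n$, elementarity gives $x\in N_{k+1}$ with $f_k(x)\neq0$, while $f_j(x)=0$ for all $j>k$.

Let $H\sub S^n$ be $\w$-closed. Put $H_n=H$ and, for $k=n-1,\dots,0$,
$$H_k=\bigl\{\bar g\in S^k\bigm|\{g\in S\mid(\bar g,g)\in H_{k+1}\}\in\FF\bigr\}.$$
Each $H_k$ is $\w$-closed. Indeed, if $H_{k+1}$ is $\w$-closed and $B\sub H_k$ is countable, then (F2) gives $F\in\FF$ with $B\times F\sub H_{k+1}$, and hence $\overline{B}\times F\sub H_{k+1}$. We call $H$ \emph{large} if the empty sequence belongs to $H_0$.

\begin{LEMM}\label{LemmaChains}
Let $(N_1,f_1),\dots,(N_n,f_n)$ be a chain.
\begin{enumerate}
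\item[(a)] An $\w$-closed set $H\sub S^n$ with $H\in N_1$ contains $(f_1,\dots,f_n)$ if and only if it is large.
\item[(b)] If $(f_1,\dots,f_n)\in D\sub S^n$ and $D\in N_1$, then $D\cap N_1\cap U^n\neq\emptyset$ for every open neighborhood $U$ of $f_1$.
\item[(c)] If $H\sub S^{n+1}$ is $\w$-closed and large, and $H\in N_1$, then $H$ contains $(f_1,\dots,f_k,f_k,\dots,f_n)$ for every $k\leq n$.
\end{enumerate}
\end{LEMM}
\begin{proof}
Let $N$ be a model containing an $\w$-closed set $H\sub S^m$, let $f\in\Tr(N)$, and let $\bar g\in S^k\cap N$ with $k<m$. The set $\{g\mid(\bar g,g)\in H_{k+1}\}$ is $\w$-closed and belongs to $N$. It is in $\FF$ if $\bar g\in H_k$. Otherwise it misses a member of $\FF\cap N$, by (F1) and elementarity. Consequently:
\begin{enumerate}
\item[(i)] $\bar g\in H_k$ if and only if $(\bar g,f)\in H_{k+1}$;
\item[(ii)] if $\bar g\in H_k$, then every neighborhood of $f$ contains some $g\in N$ with $(\bar g,g)\in H_{k+1}$.
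\end{enumerate}

Part (a) follows by applying (i) along the chain.

For (b), let $H=[D]_\w\in N_1$. It is large by (a). Applying (ii) $n$ times to the pair $(N_1,f_1)$, we find $\bar g\in H\cap N_1\cap U^n$. By elementarity there is a countable $B\sub D$ with $B\in N_1$ and $\bar g\in\overline{B}$. Then $B\sub N_1$, and $B$ meets $U^n$.

For (c), note that $(f_1,\dots,f_{k-1})\in H_{k-1}$ by (i). Two applications of (ii) to $(N_k,f_k)$ show that $(f_1,\dots,f_{k-1},f_k,f_k)$ is in the closure of the countable set $H_{k+1}\cap N_k$. So it is in $H_{k+1}$. Now apply (i) to the remaining pairs of the chain.
\end{proof}

Given a chain of length $n$ and $a=(a_1,\dots,a_n)\in\R^n$, set
$$\nu(a)=\inf\{\|x\|\mid x\in X,\ f_i(x)=a_i\text{ for }i\leq n\}.$$
Since the $f_i$ are linearly independent, this is a norm on $\R^n$.

\begin{LEMM}\label{LemmaNorm}
The number $\nu(a)$ does not depend on the chain. It does not change if an entry of $a$ is written twice in a row, or if a zero is appended to $a$.
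\end{LEMM}
\begin{proof}
For $c\in\Q^n$, the set $H^c=\{\bar g\in S^n\mid\|\sum_ic_ig_i\|\leq1\}$ is $\w$-closed and belongs to every model. The dual of $X/\bigcap_i\ker f_i$ is the span of the $f_i$, so Lemma~\ref{LemmaChains}(a) gives
$$\nu(a)=\sup\Bigl\{\sum_ic_ia_i\Bigm|c\in\Q^n,\ H^c\text{ is large}\Bigr\}.$$
This proves the first assertion. By passing to subchains, we see that deleting an entry never increases $\nu$.

Let $a'=(a_1,\dots,a_k,a_k,\dots,a_n)$, and let $x$ satisfy $f_i(x)=a_i$ for $i\leq n$. If $c\in\Q^{n+1}$ and $H^c$ is large, then $\sum_jc_ja'_j\leq\|x\|$ by Lemma~\ref{LemmaChains}(c). Hence $\nu(a')\leq\nu(a)$.

Finally, take a chain of length $n+1$, a vector $a\in\Q^n$ and a rational $r>\nu(a)$. By elementarity there is $x\in N_{n+1}$ with $\|x\|<r$ and $f_i(x)=a_i$ for $i\leq n$. Since $f_{n+1}(x)=0$, we get $\nu(a,0)\leq\nu(a)$. The case of real entries follows by continuity.
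\end{proof}

For a step function $u=\sum_{i=1}^nc_i\1_{[0,\beta_i]}$ with $\beta_1<\dots<\beta_n$, define
$$\|u\|_\FF=\nu(u(\beta_1),\dots,u(\beta_n)).$$
Inserting a further ordinal with coefficient zero repeats an entry or appends a zero. So by Lemma~\ref{LemmaNorm} this is a well-defined norm on $\St$. It satisfies (J1) because $u(\beta_i)=c_i+\dots+c_n$, and it satisfies (J2) with $K=2$. Let $J_\FF$ be the completion. We shall use PFA to embed $J_\FF$ isometrically into a quotient of $X$.

\begin{DEFI}
A chain $(N_1,f_1),\dots,(N_n,f_n)$ \emph{supports} a step function $u$ if $u$ is a linear combination of the functions $\1_{[0,\delta_{N_i}]}$. Let $\PP$ consist of the pairs $p=(C_p,R_p)$ such that:
\begin{itemize}
\item $C_p$ is a chain $(N_1,f_1),\dots,(N_n,f_n)$, possibly empty, which we identify with the set of its terms;
\item $R_p$ is a finite set of pairs $(x,u)$, where $x\in X$ and $C_p$ supports $u$;
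\item for each $(x,u)\in R_p$, the errors $w_i=f_i(x)-u(\delta_{N_i})$, together with $w_{n+1}=0$, satisfy
\begin{equation}\label{eqpromise}
\sum_{i=1}^n|w_i-w_{i+1}|<1.
\end{equation}
\end{itemize}
We put $q\leq p$ if $C_q\supseteq C_p$ and $R_q\supseteq R_p$.
\end{DEFI}

If $p\in\PP$ belongs to a model $N$ and $f\in\Tr(N)$, then appending $(N,f)$ to $C_p$ gives an extension of $p$. Indeed, $f(x)=0=u(\delta_N)$ for all $(x,u)\in R_p$. We call this a \emph{top extension}.

\begin{LEMM}\label{LemmaProper}
The poset $\PP$ is proper.
\end{LEMM}
\begin{proof}
Let $M$ be a countable elementary submodel of $H(\lambda)$, for a large regular $\lambda$, containing $\PP,\theta,X,S$ and $\FF$. Let $p\in\PP\cap M$. Then $N=M\cap H(\theta)$ is a model and $p\in N$. Choose $f\in\Tr(N)$ and let $p^+$ be the corresponding top extension. We show that $p^+$ is $(M,\PP)$-generic.

Let $E\in M$ be dense and let $q\leq p^+$. We may suppose that $q\in E$, and we must find $r\in E\cap M$ compatible with $q$. Write $C_q$ as $(N_1,f_1),\dots,(N_{k+n},f_{k+n})$, where $(N_{k+1},f_{k+1})=(N,f)$. The chain $C$ formed by the first $k$ terms belongs to $N$. Choose $\varepsilon>0$ so that, for every member of $R_q$, the sum in \eqref{eqpromise} is less than $1-2n\varepsilon$. Put
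$$U=\{g\in X^*\mid|g(x)-f(x)|<\varepsilon\text{ for all }(x,u)\in R_q\}.$$

Let $D$ be the set of all $(g_1,\dots,g_n)\in S^n$ for which there is $r\in E$ whose chain consists of $C$ followed by $n$ terms $(N'_1,g_1),\dots,(N'_n,g_n)$. Then $D\in M\cap H(\theta)=N$, and $q$ witnesses that $(f_{k+1},\dots,f_{k+n})\in D$. By Lemma~\ref{LemmaChains}(b) there is $(g_1,\dots,g_n)\in D\cap N\cap U^n$. By elementarity it has a witness $r\in E\cap M$. Since $r\in N$, the union $C_r\cup C_q$ is a chain, obtained by inserting the terms $(N'_i,g_i)$ just before $(N,f)$.

It remains to check \eqref{eqpromise} for this chain. If $(x,u)\in R_r$, then $f_j(x)=0=u(\delta_{N_j})$ for all $j>k$. So the sequence of errors along $C_r$ is only extended by zeros, and the sum does not change.

If $(x,u)\in R_q$, then $u$ is constant on $(\delta_{N_k},\delta_N]$, or on $[0,\delta_N]$ when $k=0$. Hence $u(\delta_{N'_i})=u(\delta_N)$ for all $i$. As $g_i\in U$, each of the $n$ inserted errors is within $\varepsilon$ of the error at $(N,f)$. So the sum computed along $C_q$ grows by at most $2n\varepsilon$.

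Thus $(C_r\cup C_q,R_r\cup R_q)$ is a condition below both $r$ and $q$.
\end{proof}

Let $V$ be the space of functions $w\colon\w_1\to\R$ which are eventually zero and for which
$$\Var(w)=\sup\Bigl\{\sum_{i=1}^{n-1}|w(\alpha_i)-w(\alpha_{i+1})|+|w(\alpha_n)|\Bigm|\alpha_1<\dots<\alpha_n\Bigr\}$$
is finite. For $0<\xi<\w_1$ put $\chi_\xi=\1_{[0,\xi)}$. Note that $\Var(\chi_\xi)=1$ and $\|w\|_\infty\leq\Var(w)$.

\begin{LEMM}[PFA]\label{LemmaApprox}
There is a family $(g_\alpha)_{\alpha<\w_1}$ in $S$ such that the operator $T\colon X\to\ell_\infty(\w_1)$, $Tx=(g_\alpha(x))_{\alpha}$, has the following properties.
\begin{enumerate}
\item[(a)] Whenever $\alpha_1<\dots<\alpha_n$, the functionals $g_{\alpha_1},\dots,g_{\alpha_n}$ are those of a chain.
\item[(b)] Let $0<\xi_1<\dots<\xi_n<\w_1$, $c\in\Q^n$, $a_i=c_i+\dots+c_n$ and $\varepsilon>0$. Then there is $x\in X$ with $\|x\|\leq\nu(a)+\varepsilon$ such that $w=Tx-\sum_ic_i\chi_{\xi_i}$ belongs to $V$ and $\Var(w)\leq\varepsilon$.
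\item[(c)] If $X$ has density $\w_1$, then $T^{-1}(V)$ is dense in $X$.
\end{enumerate}
\end{LEMM}
\begin{proof}
Say that $p$ \emph{secures} $(x,u)$ if $(x,u)\in R_p$ and $x$ belongs to some model of $C_p$. For each rational-valued $u\in\St$, let $E_u$ be the set of conditions $p$ such that either $p$ secures a pair $(x,u)$ with $\|x\|\leq\|u\|_\FF+1$, or no extension of $p$ has a chain supporting $u$.

Each $E_u$ is dense. Indeed, suppose that $C_q=((N_i,f_i))_{i\leq n}$ supports $u$. By the definition of $\|u\|_\FF$, there is $x$ with $\|x\|\leq\|u\|_\FF+1$ and $f_i(x)=u(\delta_{N_i})$ for all $i$. Add $(x,u)$ to $R_q$ and then take a top extension.

For $x\in X$, the set $E'_x$ of conditions securing some pair $(x,u)$ is dense for the same reason: every chain supports a step function $u$ with $u(\delta_{N_i})=f_i(x)$ for all $i$. Top extensions also show that, for each $\gamma<\w_1$, the conditions having a model $N$ with $\delta_N>\gamma$ form a dense set $E''_\gamma$.

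By Lemma~\ref{LemmaProper} and PFA, there is a filter $G\sub\PP$ meeting all the sets $E_u$ and $E''_\gamma$. If $X$ has density $\w_1$, we also require that $G$ meets $E'_x$ for all $x$ in a dense subset of $X$ of size $\w_1$.

Let $\Gamma$ be the set of ordinals $\delta_N$ such that some $(N,f)$ occurs in a condition of $G$. It is uncountable. Since $G$ is directed, each $\gamma\in\Gamma$ comes from a unique pair $(N_\gamma,f_\gamma)$, and any finitely many of these pairs form a chain. Enumerate $\Gamma$ increasingly as $(\gamma_\xi)_{\xi<\w_1}$ and put $g_\alpha=f_{\gamma_{\alpha+1}}$. Then (a) holds.

For $u\in\St$ write $\tilde u(\alpha)=u(\gamma_{\alpha+1})$. If $u=\1_{[0,\gamma_\xi]}$, then $\tilde u=\chi_\xi$ for $\xi>0$, and $\tilde u=0$ for $\xi=0$. We claim that
\begin{equation}\label{eqsecured}
Tx-\tilde u\in V\quad\text{and}\quad\Var(Tx-\tilde u)\leq1
\end{equation}
whenever some $p\in G$ secures $(x,u)$. Indeed, $x\in N_\gamma$ for all large $\gamma\in\Gamma$, so $Tx$ is eventually zero. Every finite subset of $\Gamma$ occurs in the chain of some $q\leq p$ in $G$, so the bound follows from \eqref{eqpromise} and the triangle inequality.

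Now (c) is immediate from \eqref{eqsecured}. For (b), take an integer $m\geq1/\varepsilon$ and $u=m\sum_ic_i\1_{[0,\gamma_{\xi_i}]}$. Every member of $G$ has an extension whose chain supports $u$. So a member of $G\cap E_u$ secures a pair $(x,u)$ with $\|x\|\leq m\nu(a)+1$. By \eqref{eqsecured}, the vector $x/m$ is as required.
\end{proof}

The next lemma removes the errors.

\begin{LEMM}\label{LemmaExact}
Let $T$ be as in Lemma~\ref{LemmaApprox} and put $K=\nu(1)+1$. Every $w\in V$ can be written as $\sum_{\xi>0}t_\xi\chi_\xi$ with $\sum_\xi|t_\xi|\leq\Var(w)$. Moreover, $w=Tx$ for some $x\in X$ with $\|x\|\leq2K\Var(w)$.
\end{LEMM}
\begin{proof}
For $\xi>0$ let $t_\xi=w(\xi^-)-w(\xi)$ be the jump of $w$ at $\xi$. Here $w(\xi^-)$ is the value at the predecessor of $\xi$, or the left limit at $\xi$, which exists because $\Var(w)<\infty$. Approximating finitely many jumps by increments over non-overlapping intervals gives $\sum_\xi|t_\xi|\leq\Var(w)$. The function $w-\sum_\xi t_\xi\chi_\xi$ has no jumps, so it is constant by transfinite induction. Being eventually zero, it is zero.

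By Lemma~\ref{LemmaApprox}(b) there are $y_\xi\in X$ with $\|y_\xi\|\leq K$, $Ty_\xi\in V$ and $\Var(\chi_\xi-Ty_\xi)\leq\frac12$. Put $x_1=\sum_\xi t_\xi y_\xi$. Only countably many $t_\xi$ are nonzero, so $w-Tx_1\in V$. Moreover,
$$\|x_1\|\leq K\Var(w)\quad\text{and}\quad\Var(w-Tx_1)\leq\tfrac12\Var(w).$$
Repeating this with $w-Tx_1$ in place of $w$, and so on, we obtain vectors $x_n$ with $\|x_n\|\leq2^{1-n}K\Var(w)$ and $w=T(\sum_nx_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremA}]
Let $Z=X/\ker T$. We identify $Z$ with $T(X)$ endowed with the quotient norm. By Lemma~\ref{LemmaExact}, $V\sub Z$ and $\|w\|_Z\leq2K\Var(w)$ for $w\in V$.

Let $v=\sum_{i=1}^nc_i\chi_{\xi_i}$, where $0<\xi_1<\dots<\xi_n$ and $c\in\Q^n$, and put $a_i=c_i+\dots+c_n$. Lemma~\ref{LemmaApprox}(b) gives $\|v\|_Z\leq\nu(a)+\varepsilon+2K\varepsilon$ for every $\varepsilon>0$. Conversely, if $Tx=v$, then $g_0,g_{\xi_1},\dots,g_{\xi_{n-1}}$ take the values $a_1,\dots,a_n$ at $x$. So $\|x\|\geq\nu(a)$ by Lemma~\ref{LemmaApprox}(a). Hence $\|v\|_Z=\nu(a)$, and by continuity this holds for real coefficients too. In other words, $\1_{[0,\beta]}\mapsto\chi_{1+\beta}$ extends to an isometry of $J_\FF$ onto
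$$Z_0=\overline{\spn}\{\chi_\xi\mid0<\xi<\w_1\}\sub Z.$$
Let $Y=T^{-1}(Z_0)$. By Lemma~\ref{LemmaExact} we have $V\sub Z_0$. So if $X$ has density $\w_1$, then $Y=X$ by Lemma~\ref{LemmaApprox}(c).

If $J_\FF$ satisfies (J3), it is a long James space. Otherwise it is isomorphic to $\ell_1(\w_1)$, which maps onto every Banach space of density $\w_1$, and in particular onto the long James space $C_0[0,\w_1)$. In both cases there is a bounded operator $Q$ from $Y$ onto a long James space $J$. The quotient $X/\ker Q$ contains $Y/\ker Q\cong J$, and equals it when $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremB}]\hfill

(2) implies each of (1) and (3)--(8): see Lemma~\ref{LemmaEasy}.

Each of (1) and (3)--(8) implies (9): see Lemmas~\ref{LemmaEasy} and~\ref{LemmaObstruction}.

(9) implies (2): the dual ball is countably tight by Theorem~\ref{TheoremA}, so it is sequential by Balogh's theorem.
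\end{proof}

\begin{proof}[Proof of Corollary~\ref{CoroDichotomy}]
The alternatives exclude each other by Theorem~\ref{TheoremB}. If the second one fails, then the dual ball is countably tight by Theorem~\ref{TheoremA}, and it has weight $\w_1$. PFA implies $\mathfrak p>\w_1$, and countably tight spaces of character less than $\mathfrak p$ are Fr\'echet-Urysohn.
\end{proof}

\section{Property $\DD'$ without property $(\CC)$}\label{SectionExample}

In this section we prove Theorem~\ref{TheoremC}. We build a space of continuous functions on $\w_1$ in which the inequalities $x(\alpha)\geq1$ can be solved on every countable set, but the equations $x(\alpha)=1$ cannot be solved on any $L_\delta$. Fix a club guessing sequence and write $L_\delta=\{\ell^\delta_0<\ell^\delta_1<\cdots\}$. Throughout the section, $\gamma$ and $\delta$ denote countable limit ordinals.

Let $W$ be the Banach space of continuous, eventually zero functions $x\colon\w_1\to\R$ for which
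$$\|x\|=\sup\Bigl\{\frac1{\sqrt n}\sum_{i=1}^n|x(\beta_i)-x(\alpha_i)|\Bigm|\alpha_1<\beta_1\leq\alpha_2<\dots\leq\alpha_n<\beta_n\Bigr\}$$
is finite. We have $\|x\|_\infty\leq\|x\|$. The projections $P_\alpha x=x\1_{[0,\alpha]}$ have norm one: discard the pairs lying above $\alpha$, and move an endpoint $\beta_i>\alpha$ to a place where $x$ vanishes. If $y_1,\dots,y_r$ are unit vectors supported on pairwise disjoint intervals, then
\begin{equation}\label{equpper}
\|y_1+\dots+y_r\|\leq\sqrt{2r}.
\end{equation}
Indeed, given $n$ pairs, let $n_j$ of them have an endpoint in the $j$-th interval. Then $\sum_jn_j\leq2n$, so the total increment is at most $\sum_j\sqrt{n_j}\leq\sqrt{2rn}$.

For $m\geq1$, an \emph{$m$-block} is a function $10^{-m}\1_U$, where $U$ is a union of at most $100^m$ intervals of the form $(\alpha,\beta]$. The zero function is allowed.

\begin{LEMM}\label{LemmaBlocks}
There are $m$-blocks $b_{\delta,m}$ supported on $[0,\delta]$ and infinite sets $I_\delta$ of positive integers such that:
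\begin{enumerate}
\item[(a)] if $\gamma<\delta$, then $P_\gamma b_{\delta,m}=b_{\gamma,m}$ for all but finitely many $m$;
\item[(b)] for $m\in I_\delta$, the support of $b_{\delta,m}$ is $\bigcup_{0\leq i<100^m}(\ell^\delta_{m+2i},\ell^\delta_{m+2i+1}]$.
\end{enumerate}
\end{LEMM}
\begin{proof}
We argue by recursion on $\delta$, ensuring also that $b_{\delta,m}=0$ for infinitely many $m$. First we find $m$-blocks $b_m$ which satisfy (a) and vanish infinitely often. For $\delta=\w$ take $b_m=0$. Otherwise let $\gamma_0\leq\gamma_1\leq\cdots$ be cofinal among the limit ordinals below $\delta$. Choose $k_0<k_1<\cdots$ such that $P_{\gamma_i}b_{\gamma_n,m}=b_{\gamma_i,m}$ whenever $i\leq n$ and $m\geq k_n$, and such that $b_{\gamma_n,m}=0$ for some $m\in[k_n,k_{n+1})$. Put $b_m=b_{\gamma_n,m}$ for $m\in[k_n,k_{n+1})$, and $b_m=0$ for $m<k_0$.

Now let $I_\delta$ be an infinite subset of $\{m\mid b_m=0\}$ which omits infinitely many of its elements. Define $b_{\delta,m}$ by (b) for $m\in I_\delta$, and let $b_{\delta,m}=b_m$ otherwise. Condition (a) is preserved because $\ell^\delta_m$ tends to $\delta$.
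\end{proof}

Put $h_\delta=\sum_mb_{\delta,m}$. It is continuous and $0\leq h_\delta\leq\frac19$. The total increment of an $m$-block over $n$ pairs is at most $10^{-m}\min\{n,2\cdot100^m\}$. Summing separately over $10^m\leq\sqrt n$ and $10^m>\sqrt n$, we get $\|h_\delta\|\leq\frac{20}9+\frac{10}9<4$. Hence
$$x_\delta=\exp(h_\delta)\1_{[0,\delta]}$$
belongs to $W$, with $\|x_\delta\|\leq9$ and $x_\delta\geq1$ on $[0,\delta]$.

If $\gamma<\delta$, then $P_\gamma h_\delta-h_\gamma\in\St$ by Lemma~\ref{LemmaBlocks}(a). So each of $x_\gamma$ and $P_\gamma x_\delta$ is the product of the other with a step function. Therefore
$$X_0=\{ux_\delta\mid u\in\St,\ \delta<\w_1\}$$
is a linear space, invariant under every $P_\alpha$. Each $x\in X_0$ coincides with $\frac{x(\delta)}{x_\delta(\delta)}x_\delta$ on some interval $(\alpha,\delta]$ with $\alpha<\delta$.

Let $X$ be the closure of $X_0$ in $W$. Each $P_\alpha X$ is separable, and $X$ is the union of these subspaces. Denote by $e_\alpha\in X^*$ the evaluation at $\alpha$. The map $\alpha\mapsto e_\alpha$ is weak*-continuous.

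\begin{LEMM}\label{LemmaLadder}
If $x\in X$ is constant on $L_\delta$, then $x(\delta)=0$.
\end{LEMM}
\begin{proof}
Consider the seminorm
$$q(x)=\limsup_{k\in I_\delta}\ 10^{-k}\sum_{0\leq i<100^k}|x(\ell^\delta_{k+2i+1})-x(\ell^\delta_{k+2i})|,$$
which satisfies $q\leq\|\cdot\|$. For $k\in I_\delta$, the total increment of $b_{\delta,k}$ over these $100^k$ pairs is $10^k$. The other blocks $b_{\delta,m}$ contribute at most
$$\sum_{m<k}2\cdot10^m+\sum_{m>k}10^{-m}100^k\leq\tfrac13\,10^k.$$
Thus $q(x_\delta)\geq q(h_\delta)\geq\frac23$. The identity $q(x)=\frac{|x(\delta)|}{x_\delta(\delta)}q(x_\delta)$ holds on $X_0$, and hence on $X$. If $x$ is constant on $L_\delta$, then $q(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremC}]
The half-spaces $\{x\in X\mid x(\alpha)\geq1\}$ have no common point, but any countably many of them contain some $x_\delta$. So $X$ fails property $(\CC)$, and its density is $\w_1$. By Lemmas~\ref{LemmaEasy} and~\ref{LemmaObstruction}, it remains to prove $\DD'$.

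First, every $f\in X^*$ satisfies $f=P_\alpha^*f$ for all large $\alpha$. Otherwise there is $\varepsilon>0$ such that, for unboundedly many $\alpha$, some unit vector $y$ vanishing on $[0,\alpha]$ has $f(y)\geq\varepsilon$. Then \eqref{equpper} gives $r\varepsilon\leq\|f\|\sqrt{2r}$ for every $r$, which is absurd. Each $P_\alpha^*X^*$ is weak*-closed and has weak*-metrizable ball. It follows that $B_{X^*}$ is weak*-sequentially compact.

Let $F\sub X^*$ be a weak*-sequentially closed subspace which is not weak*-closed. By the Banach-Dieudonn\'e theorem there is $x^*\notin F$ in the weak*-closure of $F\cap B_{X^*}$. The affine set $A=F-x^*$ is weak*-sequentially closed, and $0\notin A$.

For each $\alpha$, some sequence in $F\cap B_{X^*}$ converges to $x^*$ pointwise on the separable space $P_\alpha X$. Passing to a weak*-convergent subsequence, we find $g_\alpha\in A$ which has norm at most $2$ and vanishes on $P_\alpha X$. Let $C$ be a club of limit ordinals $\delta$ such that $g_\alpha=P_\delta^*g_\alpha$ for all $\alpha<\delta$.

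Given $\delta\in C$, choose $\alpha_n$ increasing to $\delta$ so that $(g_{\alpha_n})$ weak*-converges to some $g\in A$. Then $g=P_\delta^*g$, and $g$ vanishes on $P_\alpha X$ for all $\alpha<\delta$. Hence $g(x)=\frac{x(\delta)}{x_\delta(\delta)}g(x_\delta)$ for $x\in X_0$. That is,
$$c_\delta e_\delta\in A\quad\text{for some scalar }c_\delta\text{ with }|c_\delta|\leq18.$$
Since $A$ is affine and misses $0$, it meets the line $\R e_\delta$ only at this point, and $c_\delta\neq0$. If $\delta_n$ increases to $\delta$ in $C$, then every cluster value $c$ of $(c_{\delta_n})$ satisfies $ce_\delta\in A$, so $c=c_\delta$. Thus $\delta\mapsto c_\delta$ is continuous on $C$, and therefore eventually constant. Removing an initial segment of $C$, we may assume that it is constant. Then $e_\gamma-e_\delta\in F$ for all $\gamma,\delta\in C$.

By club guessing there is $\delta$ with $L_\delta\sub C$, and then $\delta\in C$. The subspace $F\cap P_\delta^*X^*$ is weak*-closed, by metrizability of the ball of $P_\delta^*X^*$ and the Banach-Dieudonn\'e theorem. It contains $e_\alpha-e_\beta$ for all $\alpha,\beta\in L_\delta$. By Lemma~\ref{LemmaLadder} and the Hahn-Banach theorem, it contains $e_\delta$. Since $x^*+c_\delta e_\delta\in F$, we conclude that $x^*\in F$, a contradiction.
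\end{proof}

\section{Further remarks and questions}\label{SectionRemarks}

Quotients are needed in conditions (5)--(8) of Theorem~\ref{TheoremB}. For the last three this is classical: $\ell_1(\w_1)$ has the Mazur property \cite{Edgar} and maps onto $C_0[0,\w_1)$. The following ZFC example takes care of (5). It also shows that the equivalence of $\DD$ and $\DD'$ announced in \cite{Enabe} does not hold.

\begin{PROP}\label{PropGap}
There is a closed subspace of $\ell_\infty$ which has property $\DD$ and has $C_0[0,\w_1)$ as a quotient. In particular, it fails $\DD'$.
\end{PROP}
\begin{proof}
Let $(A_\alpha,B_\alpha)_{\alpha<\w_1}$ be a Hausdorff gap. Thus both sequences consist of infinite subsets of $\N$ and are strictly increasing modulo finite sets, each $A_\alpha\cap B_\beta$ is finite, and no set almost contains every $A_\alpha$ while meeting every $B_\alpha$ in a finite set. Let $X$ be the closed span of $c_0$ and the functions $\1_{A_\alpha}$. The assignment $\1_{A_\alpha}\mapsto\1_{[0,\alpha]}$ identifies $X/c_0$ with $C_0[0,\w_1)$. So $c_0^\perp=\ell_1(\w_1)$, and we denote its unit vectors by $e_\alpha$. As $c_0$ and $X/c_0$ are Asplund spaces, so is $X$. Hence $B_{X^*}$ is weak*-sequentially compact.

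We claim that if $F\sub X^*$ is a weak*-sequentially closed subspace and $x^*$ is in the weak*-closure of $F\cap B_{X^*}$, then $x^*\in F+\R e_\delta$ for all $\delta$ in a club. Indeed, as in the proof of Theorem~\ref{TheoremC}, there are $g_\alpha\in F-x^*$ of norm at most $2$ which vanish on $c_0$ and on $\1_{A_\beta}$ for $\beta\leq\alpha$. So $g_\alpha\in\ell_1(\w_1)$ is supported above $\alpha$. For club many $\delta$, all $g_\alpha$ with $\alpha<\delta$ are supported below $\delta$. Then a sequence of them converges to a multiple of $e_\delta$, which proves the claim.

To prove $\DD$, it suffices to show that a total weak*-sequentially closed subspace $F$ equals $X^*$. Suppose not, and take $x^*\notin F$ in the weak*-closure of $F\cap B_{X^*}$. Since $F$ is norm-closed, $F'=F+\R x^*$ is weak*-sequentially closed. By the claim, it contains $e_\delta$ for club many $\delta$. The claim applied to $F'$ now shows that $F'$ is weak*-closed, so $F'=X^*$.

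Consequently $F=\ker\varphi$ for a weak*-sequentially continuous $\varphi\in X^{**}$, and $\varphi(e_\delta)\neq0$ on a club. The function $\alpha\mapsto\varphi(e_\alpha)$ is continuous. After rescaling $\varphi$, it equals $1$ above some $\alpha_0$.

Let $\pi_n\in X^*$ be the $n$-th coordinate functional. Along $B_\beta$, the sequence $(\pi_n)$ is weak*-null. Let $M$ be an infinite subset of $A_\beta\setminus A_{\alpha_0}$, and let $\alpha$ be least with $M\cap A_\alpha$ infinite. Then $\alpha>\alpha_0$, and $(\pi_n)$ converges to $e_\alpha$ along $M\cap A_\alpha$. It follows that $A_{\alpha_0}\cup\{n\mid\varphi(\pi_n)>\frac12\}$ almost contains every $A_\beta$ and meets every $B_\beta$ in a finite set. This is a contradiction.
\end{proof}

The density assumption in the second part of Theorem~\ref{TheoremA} cannot be dropped. The space $\ell_\infty$ fails property $(\CC)$, and all its quotients are Grothendieck spaces. No long James space is Grothendieck. Indeed, the evaluations $e_n$, $n<\w$, weak*-converge to $e_\w$, while any weak*-cluster point of $(\1_{[0,n]})_{n<\w}$ in the bidual takes the value $1$ at each $e_n$ and $0$ at $e_\w$.

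\begin{QUES}
Assume $\mathrm{PFA}$. Suppose that $X$ fails property $(\CC)$ and has weak*-sequentially compact dual ball. Must a quotient of $X$ be isomorphic to a long James space?
\end{QUES}

Finally, our arguments do not settle the following.

\begin{QUES}\hfill
\begin{enumerate}
\item Is the conclusion of Theorem~\ref{TheoremB} consistent with $\mathrm{CH}$?
\item Is it provable in $\mathrm{ZFC}$ that property $\DD'$ implies property $(\CC)$ for spaces of continuous functions on compact spaces?
\end{enumerate}
\end{QUES}

\end{document}
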